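\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[A Counting Proof of the Improved Lech Inequality]{A Counting Proof of the Improved Lech Inequality for Buchsbaum-Rim and Mixed Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lech-type bounds of Nguyen and Walters for the Buchsbaum-Rim multiplicity and for mixed multiplicities. Both bounds reduce to a statement about one integrally closed monomial ideal, which we prove by counting monomials. The count is the same in every dimension and uses no earlier Lech-type inequality. In particular it also reproves the bound of Huneke, Smirnov, and Validashti.
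\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a $d$-dimensional Noetherian local ring. Write $\lambda$ for length, $e(I)$ for the Hilbert-Samuel multiplicity of an $\m$-primary ideal $I$, and $e(R)=e(\m)$. Lech's inequality \cite[Theorem 3]{Lech} says that $e(I)\le d!\,\lambda(R/I)e(R)$. When $d\ge4$, Huneke, Smirnov, and Validashti \cite[Theorem 6.1 and Remark 6.2]{HSV} showed that even $e(\m I)$ is strictly smaller than the right hand side.

Nguyen and Walters \cite{NW} extended this to the Buchsbaum-Rim multiplicity $br(E)$ of a module and to the mixed multiplicity $e(I_1,\dots,I_d)$ of several ideals. The definitions are recalled in section \ref{sec-prelim}. Our purpose is to give a simpler proof of their two theorems.

\begin{Th}\label{main}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge4$, and let $F=R^r$ with $r\ge1$. Every submodule $E\subseteq \m F$ with $\lambda(F/E)<\infty$ satisfies
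$$br(\m E)<\frac{(d+r-1)!}{r!}\lambda(F/E)e(R).$$
\end{Th}

\begin{Th}\label{main-mixed}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge4$. Any $\m$-primary ideals $I_1,\dots,I_d$ satisfy
$$e(\m I_1,\dots,\m I_d)<(d-1)!\sum_{i=1}^d\lambda(R/I_i)e(R).$$
\end{Th}

The earlier proofs go up one dimension at a time. In \cite{HSV}, the Hoskin-Deligne formula and Lipman's proximity formula give a refined bound in dimension two. Separate inductions then treat dimension three, dimension four, and higher dimensions. The proof in \cite{NW} starts from the two-dimensional bound of \cite{HSV} and repeats this ascent for mixed multiplicities, using complete reductions and distinguishing cases by how many of the ideals equal $\m$. Ma and Smirnov \cite[Section 7]{MS} have since obtained a further sharp bound in dimension three.

We replace the whole ascent by one count. For an integrally closed monomial ideal $K$ primary to $\n=(x_1,\dots,x_d)$ in $S=k[x_1,\dots,x_d]$, we show in section \ref{sec-poly} that
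$$e(\n K)\le d!\,\lambda(S/K)-(d!-2^d)\,\lambda\big((K:\n)/K\big).$$
In the count, each minimal generator of $K$ adds $1$ to Lech's bound, and each socle monomial of $S/K$ subtracts $d!-2^d+d$. There are at most $d$ times as many generators as socle monomials. The hypothesis $d\ge4$ is needed only to know that $d!>2^d$.

The reductions in section \ref{sec-reduction} use known ideas, and we prove them in the form we need. The passage from several ideals to one is an additive form of the Minkowski inequalities of Teissier \cite{Teissier} and Rees and Sharp \cite{RS}. The passage from a module to ideals adapts the last step of \cite{NW}, together with the formula for the multiplicity of a direct sum of ideals \cite{KR}, \cite[Theorem 4.9]{BA}. We take this step first, over $R$ itself, so that Lech's reduction to a polynomial ring \cite{Lech}, \cite[Theorem 3.1]{HSV} is needed only for a single ideal.

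The tools of section \ref{sec-poly} also have precedents. The comparison of generators with the socle comes from the theory of $\m$-full ideals \cite{Watanabe}; compare \cite[Theorem 2.3]{HSV}. Sorting monomials by their exponents modulo $q$ is a familiar way to prove Lech's original inequality. Dinh and H\`a \cite{DH} use its Frobenius version for that purpose, and in \cite[Section 3.5]{DH} they also sort the remainders by degree, as we do, to bound volumes of divisors on blow-ups of projective space. What we add is to apply such a count to the three ideals $\n K\subseteq K\subseteq K:\n$, so that the socle compensates for the extra factor $\n$.

\section{Preliminaries}\label{sec-prelim}

Here we fix notation and state the textbook facts that we use. Let $(R,\m,k)$ be a Noetherian local ring of dimension $d\ge2$. Passing to $R[X]_{\m R[X]}$ changes neither the dimension nor any of the lengths below, so we assume throughout that $k$ is infinite. For $a\in\N^r$ put $|a|=a_1+\dots+a_r$.

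\begin{Def}\cite{BR}
Let $F$ be free with basis $T_1,\dots,T_r$, and let $E\subseteq F$ have finite colength. Inside $\Sym(F)=R[T_1,\dots,T_r]$, let $F^q$ be the module of forms of degree $q$, and let $E^q$ be the submodule generated by all products of $q$ elements of $E$. The \textit{Buchsbaum-Rim multiplicity} of $E$ is
$$br(E)=\lim_{q\to\infty}\frac{(d+r-1)!}{q^{d+r-1}}\lambda(F^q/E^q).$$
\end{Def}

\begin{Def}\cite[Theorem 17.4.2 and Definition 17.4.3]{SH}
Let $J_1,\dots,J_r$ be $\m$-primary ideals. Their \textit{mixed multiplicities} are the numbers $e_a$, indexed by $a\in\N^r$ with $|a|=d$, such that
\begin{equation}\label{mixed-def}
\lambda(R/J_1^{b_1}\cdots J_r^{b_r})=\sum_{|a|=d}e_a\binom{b_1}{a_1}\cdots\binom{b_r}{a_r}+O(|b|^{d-1})
\end{equation}
whenever all $b_i$ exceed a fixed constant. The number $e_a$ does not depend on the ideals $J_i$ with $a_i=0$, and it equals $e(J_i)$ if $a_i=d$. For $r=d$ we write $e(J_1,\dots,J_d)=e_{(1,\dots,1)}$.
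\end{Def}

We need two properties of these numbers. Both are also used in \cite{NW}.

\begin{Th}\label{mixed-facts}
Let $J_1,\dots,J_r$ be $\m$-primary ideals.
\begin{enumerate}
\item \textnormal{\cite[Proposition 17.2.2 and Theorem 17.4.6]{SH}} For each $h$ there is an $x\in J_h$ with $\dim R/(x)=d-1$ and the following property. Whenever $a_h>0$, the number $e_a$ equals the mixed multiplicity of the images of $J_1,\dots,J_r$ in $R/(x)$ with index $(a_1,\dots,a_h-1,\dots,a_r)$.
\item \textnormal{\cite[p.~365]{SH}} If $d=2$, then $2e(J_i,J_j)\le e(J_i)+e(J_j)$.
\end{enumerate}
\end{Th}

We write $S=k[x_1,\dots,x_d]$ and $\n=(x_1,\dots,x_d)$. Let $J$ be an $\n$-primary ideal. Then $e(J)$ depends only on the integral closure $\overline J$, and the multiplicity of $J$ on a finite $S$-module $M$ is $e(J;M)=e(J)\operatorname{rank}M$ \cite[Section 11.2]{SH}. If $J$ is a monomial ideal, then $\overline J$ is spanned by the monomials whose exponents lie in the Newton polyhedron of $J$, the convex hull of the exponents of the monomials in $J$ \cite[Section 1.4]{SH}.

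\section{Reduction Steps}\label{sec-reduction}

We pass from several ideals to one ideal, from a module to ideals, and from an ideal to a monomial ideal.

\begin{Lemma}\label{convex}
The mixed multiplicities of $\m$-primary ideals $J_1,\dots,J_r$ satisfy
$$e_a\le\frac1d\sum_{i=1}^r a_i\,e(J_i).$$
\end{Lemma}

\begin{proof}
Put $f(a)=e_a-\frac1d\sum_i a_ie(J_i)$, and let $a$ be the lexicographically largest index at which $f$ attains its maximum. If $a$ has only one nonzero entry, then $f(a)=0$ and we are done.

Otherwise $a=c+\epsilon_i+\epsilon_j$, where $i<j$, $c\in\N^r$, and $\epsilon_i,\epsilon_j$ are unit vectors. Apply \ref{mixed-facts}(1) $c_h$ times to $J_h$, for each $h$. This turns $e_a$, $e_{c+2\epsilon_i}$, $e_{c+2\epsilon_j}$ into $e(J_i',J_j')$, $e(J_i')$, $e(J_j')$, where $'$ denotes images in a two-dimensional quotient of $R$. So \ref{mixed-facts}(2) gives $2f(a)\le f(c+2\epsilon_i)+f(c+2\epsilon_j)$. Then $f$ also attains its maximum at $c+2\epsilon_i$, contrary to the choice of $a$.
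\end{proof}

\begin{Prop}\label{module-to-ideals}
Let $F=R^r$ and let $E\subseteq\m F$ have finite colength. There are $\m$-primary ideals $I_1,\dots,I_r$ such that
$$\sum_{i=1}^r\lambda(R/I_i)=\lambda(F/E)\qquad\text{and}\qquad br(\m E)\le\frac{(d+r-1)!}{d!\,r!}\sum_{i=1}^r e(\m I_i).$$
\end{Prop}

\begin{proof}
Let $F_i=RT_1+\dots+RT_i$, and let $I_i\subseteq\m$ be the ideal of coefficients of $T_i$ in elements of $E\cap F_i$. The images of the $F_i$ filter $F/E$ with factors $R/I_i$. This proves the equality and shows that each $I_i$ is $\m$-primary.

Put $J_i=\m I_i$, and write $J^b=J_1^{b_1}\cdots J_r^{b_r}$. Order the monomials $T^b$ lexicographically, with $T_r>\dots>T_1$. For each $c\in J_i$, the module $\m E$ contains an element $cT_i+(\text{smaller terms})$. Taking sums of products, we see that for $|b|=q$ and each $c\in J^b$, the module $(\m E)^q$ contains an element $cT^b+(\text{smaller terms})$. Filtering $F^q$ by this order therefore gives
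$$\lambda\big(F^q/(\m E)^q\big)\le\sum_{|b|=q}\lambda(R/J^b)=\binom{q+r-1}{d+r-1}\sum_{|a|=d}e_a+O(q^{d+r-2}).$$
The equality comes from \eqref{mixed-def} and the identity $\sum_{|b|=q}\prod_i\binom{b_i}{a_i}=\binom{q+r-1}{d+r-1}$, in which both sides are the coefficient of $z^q$ in $\prod_i z^{a_i}(1-z)^{-a_i-1}$. There are only $O(q^{r-2})$ vectors $b$ to which \eqref{mixed-def} does not apply, and each contributes an error $O(q^d)$ because $J^b\supseteq(J_1\cdots J_r)^q$.

Thus $br(\m E)\le\sum_{|a|=d}e_a$. This sum has $\binom{d+r-1}{d}$ terms, and by symmetry the average of each $a_i$ over them is $d/r$. By \ref{convex} the sum is at most $\frac1r\binom{d+r-1}{d}\sum_i e(J_i)$, as claimed.
\end{proof}

\begin{Prop}\label{ideal-to-monomial}
For each $\m$-primary ideal $I$ of $R$ there is an integrally closed $\n$-primary monomial ideal $K$ of $S$ such that
$$\lambda(S/K)\le\lambda(R/I)\qquad\text{and}\qquad e(\m I)\le e(\n K)e(R).$$
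\end{Prop}

\begin{proof}
For an $\m$-primary ideal $A$, let $A^*$ be its ideal of initial forms in $G=\gr_\m(R)$. Then $\lambda(G/A^*)=\lambda(R/A)$ and $A^*B^*\subseteq(AB)^*$. As $k$ is infinite, we may identify $S$ with a Noether normalization of $G$ generated by linear forms. Comparing Hilbert functions shows that $G$ has rank $e(R)$ over $S$.

Let $J=I^*\cap S$. It is a proper homogeneous ideal and $S/J$ embeds in $G/I^*$, so $J$ is $\n$-primary and $\lambda(S/J)\le\lambda(R/I)$. Since $(\n J)^qG\subseteq((\m I)^q)^*$ for all $q$, we have
$$e(\m I)\le e(\n J;G)=e(\n J)e(R).$$
Now fix a monomial order on $S$ and let $K=\overline{\ini(J)}$. Taking initial ideals preserves colength, and $(\n\ini(J))^q\subseteq\ini((\n J)^q)$. Hence $\lambda(S/K)\le\lambda(S/J)$ and $e(\n J)\le e(\n\ini(J))=e(\n K)$.
\end{proof}

\section{A Multiplicity Bound in Polynomial Rings}\label{sec-poly}

In this section $K$ is an integrally closed $\n$-primary monomial ideal of $S$. We put
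$$\ell=\lambda(S/K),\qquad \mu=\lambda(K/\n K),\qquad s=\lambda\big((K:\n)/K\big).$$
Note that $s\ge1$, since $S/K$ is nonzero and Artinian.

\begin{Lemma}\label{generators}
We have $\mu\le ds$.
\end{Lemma}

\begin{proof}
Let $y=x_1+\dots+x_d$. We first check that $K:y=K:\n$. The Newton polyhedron of $K$ is cut out by inequalities $w\cdot a\ge c_w$. For $0\ne f\in S$, let $v_w(f)$ be the least value of $w\cdot a$ over the monomials $x^a$ occurring in $f$. As $K$ is integrally closed, $f\in K$ if and only if $v_w(f)\ge c_w$ for all these $w$. Each $v_w$ is additive on products and $v_w(x_i)\ge v_w(y)$. So $yf\in K$ implies $x_if\in K$ for all $i$, as required.

Let $'$ denote images in $S'=S/(y)$. On a module of finite length, the kernel and cokernel of multiplication by $y$ have the same length. For $S/K$ this gives $s=\lambda(S'/K')$. For $S/\n K$ the kernel contains $K/\n K$, so
$$\mu\le\lambda(S'/\n'K')=1+\lambda(\n'/\n'K')\le1+(d-1)s\le ds.$$
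Here we used that $\n'/\n'K'$ is generated by $d-1$ elements over $S'/K'$.
\end{proof}

\begin{Th}\label{count}
We have $e(\n K)\le d!\,\ell-(d!-2^d)s$.
\end{Th}

\begin{proof}
The monomial ideals
$$K_0=\n K,\qquad K_1=K,\qquad K_2=K:\n$$
have colengths $\ell+\mu$, $\ell$, and $\ell-s$, and each satisfies $\n^jK_j\subseteq\n K$.

Fix $q\ge1$. Every monomial of $S$ is uniquely of the form $u^qx^t$, where $u$ is a monomial and $t\in\{0,\dots,q-1\}^d$. Say that $t$ has \textit{level} $0$, $1$, or $2$ according as $|t|<q$, $q\le|t|<2q$, or $|t|\ge2q$. Let $N_j$ be the number of $t$ of level $j$. If $t$ has level $j$ and $u\in K_j$, then
$$u^qx^t\in K_j^q\,\n^{jq}\subseteq(\n K)^q.$$
So each $t$ of level $j$ accounts for at most $\lambda(S/K_j)$ monomials outside $(\n K)^q$. Therefore
\begin{equation}\label{key}
\lambda\big(S/(\n K)^q\big)\le N_0(\ell+\mu)+N_1\ell+N_2(\ell-s)=q^d\ell+N_0\mu-N_2s.
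\end{equation}

We have $N_0=\binom{q+d-1}{d}$. There are $\binom{2q+d-1}{d}$ vectors $t\in\N^d$ with $|t|<2q$. For each $i$ exactly $N_0$ of them have $t_i\ge q$, and none has two such entries. Hence $N_2=q^d-\binom{2q+d-1}{d}+dN_0$. Multiplying \eqref{key} by $d!/q^d$ and letting $q\to\infty$ gives
$$e(\n K)\le d!\,\ell+\mu-(d!-2^d+d)s.$$
Now apply \ref{generators}.
\end{proof}

\section{Proof of the Main Theorems}

Let $d\ge4$ and put $\delta=d!-2^d$. Since $\delta>0$, Theorems \ref{main} and \ref{main-mixed} are contained in the following statement.

\begin{Th}
Under the hypotheses of \ref{main} and \ref{main-mixed}, respectively,
\begin{align*}
br(\m E)&\le\frac{(d+r-1)!}{r!}\Big(\lambda(F/E)-\frac{r\delta}{d!}\Big)e(R),\\
e(\m I_1,\dots,\m I_d)&\le\Big((d-1)!\sum_{i=1}^d\lambda(R/I_i)-\delta\Big)e(R).
\end{align*}
\end{Th}

\begin{proof}
Let $I$ be any $\m$-primary ideal, and choose $K$ as in \ref{ideal-to-monomial}. Since $s\ge1$ and $\delta>0$, Theorem \ref{count} gives
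\begin{equation}\label{one-ideal}
e(\m I)\le e(\n K)e(R)\le\big(d!\,\lambda(R/I)-\delta\big)e(R).
\end{equation}
Applying \eqref{one-ideal} to the ideals supplied by \ref{module-to-ideals}, we get
$$br(\m E)\le\frac{(d+r-1)!}{d!\,r!}\big(d!\,\lambda(F/E)-r\delta\big)e(R),$$
which is the first bound. For the second, \ref{convex} gives $e(\m I_1,\dots,\m I_d)\le\frac1d\sum_ie(\m I_i)$, and we apply \eqref{one-ideal} to each term.
\end{proof}

Both bounds are attained in every such ring. The first is an equality for $E=\m F$, where $br(\m^2F)=2^d\binom{d+r-1}{d}e(R)$. The second is an equality for $I_1=\dots=I_d=\m$, where both sides are $2^de(R)$.

\end{document}
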